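# The center conjecture beyond subcomplexes, and a counterexample to the radius question of Kleiner and Leeb

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let B be a spherical building with Weyl group W, and let C ⊂ B be closed and convex. Call a point of C *unopposed* if it has no antipode in C. We say that C is a *subbuilding* if it has no unopposed point. For C not a subbuilding, Leeb and Ramos-Cuevas [LR, Questions 1.1, 1.2] record two questions.

- **(R)** Does C lie in a closed ball of radius π/2 centered in C? This is due to Kleiner and Leeb [KL2, Question 1.5].
- **(F)** Does Isom(C) fix a point of C? This is a form of the *strong* center conjecture [BMR1, BMR2].

A positive answer to (R) implies one to (F).

**Previous results.** Tits' center conjecture is (F) for convex *subcomplexes* and their stabilizers in Aut(B). It was proved for the classical types in [MT], for F₄ and E₆ in [LR], and for E₇ and E₈ in [R1]. Mühlherr and Weiss [MW] gave another proof for chamber subcomplexes of thick buildings.

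For arbitrary convex subsets, the best general result I know is that of Balser and Lytchak [BL, Theorem 1.1]: (F) holds if dim C ≤ 2. They note that their argument breaks down in higher dimensions. An approach through invariant theory is developed in [BMR1].

Question (R) has a positive answer if dim C ≤ 1. Ramos-Cuevas [R2] proved it for subcomplexes in type Aₙ, for top-dimensional subcomplexes in type Dₙ, and for many fixed point sets.

**New results.** In Theorems 1 and 2, C is closed, convex and not a subbuilding. It need not be a subcomplex, or even polyhedral.

**Theorem 1.** *The group Isom(C) fixes an unopposed point of C in each of the following cases.*

*(a) B has type F₄. More generally, each irreducible factor of W has rank at most 4 or has type A₅ or D₅.*

*(b) B has type E₆, and either dim C ≤ 4 or C contains a chamber.*

This settles (F) for type F₄. Every convex subcomplex in type E₆ satisfies (b), so Theorem 1 contains the main theorem of [LR].

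**Theorem 2.** *Let W be the Weyl group of a crystallographic root system of any rank. If C contains a chamber, then the stabilizer of C in Aut(B) fixes a point of C.*

**Theorem 3.** *The answer to (R) is negative. There is a finite building B of type A₁×A₂ with a closed convex 2-dimensional subset that is not a subbuilding and lies in no closed π/2-ball of B.*

Dimension 2 is the least possible. The example also occurs inside buildings of types F₄ and E₆, so the fixed point in Theorem 1 cannot be improved to a radius bound. I do not settle (F) in general. In type E₆, the remaining case is that of 5-dimensional sets containing no chamber.

To prove Theorem 1, we attach a finite reflection group Γ to C (§3). If there is no fixed point, a perturbation of barycenters forces C to contain an unopposed *vertex* for Γ (§5). In low rank this produces an unopposed root (§6), and an unopposed root always yields a fixed point (§4). Theorem 3 is proved in §7.

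## 2. Preliminaries

Let Y be the Euclidean cone over B, with apex 0, and let X ⊂ Y be the cone over C. Both are complete CAT(0) spaces. Apartments, chambers and faces now mean the corresponding cones, and V is the model apartment. A *fixed point* always means a nonzero fixed point.

For x, y ∈ Y, define x+y and ⟨x,y⟩ in any apartment containing both. Addition is commutative but need not be associative, and X is closed under it. An *antipode* of x is a point x̂ with x+x̂=0. We count 0 as opposed.

For each chamber σ there is a retraction ρ_σ: Y→V. It preserves types, is isometric on apartments containing σ, and satisfies ⟨ρ_σx,ρ_σy⟩ ≥ ⟨x,y⟩, with equality if x ∈ σ. Choosing σ ∋ x+y in an apartment containing x and y gives

$$\langle z,x+y\rangle\ge\langle z,x\rangle+\langle z,y\rangle. \tag{1}$$

We use the following standard facts about antipodes z, ẑ ≠ 0 (see [KL1, §3]). Every apartment through z agrees near z with one containing z and ẑ. The union of the apartments containing both is a neighborhood of z. It splits as ℝ×Y′, where Y′ consists of the points orthogonal to z and ẑ.

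**Lemma 4.** *Let x ∈ X be unopposed.*

*(a) For every y ∈ X, the point x+y is unopposed.*

*(b) Let D ⊂ X be a convex cone contained in a face of Y. Suppose a relative interior point u of D has an antipode û ∈ X. Then X contains an unopposed point orthogonal to D and û.*

*Proof.* (a) This argument is from [LR]. We may assume that x and y are not proportional. Suppose u=x+y has an antipode û ∈ X. In C, travel from x to u, and then to û along the geodesic that starts towards y. This is a local geodesic of length greater than π. Its initial part of length π is a geodesic and ends at an antipode of x, a contradiction.

(b) For large T, the point x+Tu lies in a chamber containing u, and hence D. Take an apartment Σ containing this chamber and û. The convex cone X∩Σ contains span D. Add an element of span D to x+Tu to make it orthogonal to D, and apply (a). ∎

**Lemma 5.** *Let dim X ≤ n and G ≤ Isom(C). If G preserves a nonempty set of unit vectors with inf⟨x,y⟩ > −1/n, then G has a fixed point.*

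*Proof.* In a CAT(0) space of geometric dimension at most n, every bounded set satisfies rad² ≤ n·diam²/(2n+2) [CL, Theorem 1.3]. Our set therefore has circumradius less than 1, so its circumcenter is not 0. ∎

## 3. The reflection group of a convex set

A *chart system* on X consists of a Euclidean space E, a finite group Γ ⊂ O(E), and a family of positively homogeneous maps κ: X→E, closed under composition with Γ. A chart κ is *based at p* if ⟨κp,κx⟩=⟨p,x⟩ for all x ∈ X. We require:

- **(C1)** |κx|=|x| and ⟨κx,κy⟩ ≥ ⟨x,y⟩. The orbit Γκx, called the *type* of x, is independent of κ.
- **(C2)** For x, y ∈ X, some chart is based at x+εy for all small ε ≥ 0.

Charts are 1-Lipschitz, so they are affine on any segment whose endpoint distance they preserve. Thus

$$\langle\kappa x,\kappa y\rangle=\langle x,y\rangle\ \Longrightarrow\ \kappa(sx+ty)=s\kappa x+t\kappa y\qquad(s,t\ge0). \tag{2}$$

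The maps wρ_σ, with w ∈ W, form the *ambient* chart system. We need a second system adapted to X.

Let n be the largest dimension of the sets X∩σ, where σ is a chamber. Call the n-dimensional ones *pieces*, and call their relative interior points *generic*.

**Proposition 6.** *We have dim X=n, and generic points are dense in X. There is a chart system with dim E=n and the following properties.*

*(a) For each piece, some chart is based at all its points.*

*(b) Γ is generated by reflections. It is the group induced on a subspace E ⊂ V by a subgroup of W.*

*(c) Isom(C) acts on types through a homomorphism to N(Γ)/Γ, where N(Γ) is the normalizer of Γ in O(E).*

*Proof.* For each piece P, fix a chamber σ with P=X∩σ. Put ρ_P=ρ_σ|_X and E_P=span ρ_P(P).

If an apartment Σ contains σ, then X∩Σ is convex of dimension n, so it is a finite union of pieces. Every point of X lies in such an apartment. It follows that:

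- ρ_P(X) ⊂ E_P;
- the relative interior of P is open in X;
- the pieces cover X, and generic points are dense.

Taking an apartment through two pieces shows that every segment in X begins inside a piece. The fibers of ρ_P are discrete, so compact subsets of X have dimension at most n. Hence dim X=n.

On an apartment containing the chambers chosen for P and Q, the two retractions differ by an element of W. This element restricts to an isometry h_{PQ}: E_Q→E_P. We have ρ_P=h_{PQ}ρ_Q on Q, and h_{QP}=h_{PQ}⁻¹.

Fix a piece O and put E=E_O. Let Γ be generated by the maps

$$\gamma(Q,R)=h_{OR}h_{RQ}h_{QO}.$$

It contains every composition of maps h along a loop of pieces starting at O. Take as charts the maps γh_{OR}ρ_R with γ ∈ Γ. On Q we have

$$h_{OR}\rho_R=\gamma(Q,R)\rho_O. \tag{3}$$

This gives (C1), (C2) and (a).

If Q∩Q′ has dimension n−1, then by (3) the maps γ(Q,R) and γ(Q′,R) agree on a hyperplane. So they are equal or differ by a reflection. Inside one apartment, O can be joined to Q by a chain of such adjacent pieces. Since γ(O,R)=1, this proves (b).

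Let g ∈ Isom(C). For each piece P, choose a piece P′ whose interior meets the image under g of the interior of P. On this overlap, g extends to a linear isometry g_P: E_P→E_{P′}. The vector ρ_P(x) is determined by the inner products of x with the points of any open subset of P. Hence ρ_{P′}g=g_Pρ_P, and so h_{P′Q′}g_Q=g_Ph_{PQ}. Therefore ĝ=h_{OO′}g_O normalizes Γ and sends the type of x to the type of gx. This property determines ĝ modulo Γ, because ρ_O(X) has nonempty interior. This proves (c). ∎

## 4. Unopposed roots

Take any chart system and a Γ-invariant reduced crystallographic root system Φ ⊂ E. Call x ∈ X a *root* if its type lies in Φ. Call x and y *obtuse* if ⟨x,y⟩<0.

The next proof is modeled on the normalizer argument in the Engel–Jacobson theorem. The use of roots is suggested by the role of root groups in [MW].

**Proposition 7.** *If X contains an unopposed root, then every subgroup of Isom(C) that permutes the rays spanned by roots has a fixed point.*

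*Proof.* Let R be the set of unopposed roots. If α, β ∈ Φ are obtuse and not opposite, then α+β ∈ Φ and ⟨α,β⟩=−½max(|α|²,|β|²). With Lemma 4(a), (C1) and (2), this gives two facts for r, s ∈ R.

(i) If r and s are obtuse, then r+s ∈ R.

(ii) If ⟨κr,κs⟩<0, then ⟨κr,κs⟩=⟨r,s⟩, and so κ(r+s)=κr+κs.

Call S ⊂ R *positive* if for every finite S₀ ⊂ S there is z ∈ X with ⟨z,s⟩>0 for all s ∈ S₀.

(iii) Let S be positive, and let r₀,…,r_k be roots with r_j=r_{j−1}+s_j and s_j ∈ S. Then k<|Φ|.

To see this, choose z for {s₁,…,s_k}. By (1), the numbers ⟨z,r_j⟩ strictly increase. So a chart based at z maps the r_j to distinct elements of Φ.

By Zorn's lemma there is a maximal positive set S. We claim that S=R. If not, start with an element of R∖S and add obtuse elements of S as long as the result can be kept outside S. By (iii) this stops at some r ∈ R∖S such that r+s ∈ S for every s ∈ S obtuse to r.

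Let S₀ ⊂ S be finite. Enlarge it so that it contains s+r whenever it contains an element s obtuse to r. It stays finite because ⟨r,s+r⟩=⟨r,s⟩+|r|². Choose z with ⟨z,s⟩>0 on S₀. We will find such a point for S₀∪{r}.

We may assume ⟨z,r⟩ ≤ 0. Choose T ≥ 0 so that y=z+Tr is orthogonal to r. Suppose some s ∈ S₀ has ⟨y,s⟩ ≤ 0, and choose such an s with ⟨r,s⟩ maximal. Then T>0. The concave function t ↦ ⟨z+tr,s⟩ is positive at 0 and nonpositive at T, so its left derivative at T is negative.

By (C2), there is a chart κ based at z+tr for all t ≤ T close to T. The left derivative equals ⟨κr,κs⟩. By (ii), r and s are obtuse and

$$\langle y,r+s\rangle=\langle y,r\rangle+\langle y,s\rangle\le0.$$

Since r+s ∈ S₀, this contradicts the choice of s. Hence ⟨y,s⟩>0 on S₀, and y+εr works for S₀∪{r} when ε>0 is small. Thus S∪{r} is positive, contradicting maximality.

So R is positive. By (i) and (iii), some element of R is obtuse to no element of R. The directions of all such elements form a nonempty invariant set with nonnegative inner products. Lemma 5 applies. ∎

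**Lemma 8.** *Let W be the Weyl group of Φ, and use the ambient charts. If X contains a chamber and an unopposed point, then it contains an unopposed root.*

*Proof.* Suppose all roots in X are opposed. Choose a smallest set J of simple roots such that X contains, in some apartment Σ, the cone

$$D=\{v:\langle\alpha,v\rangle\ge0\text{ for all }\alpha\in J\}.$$

Such a set exists because X contains a chamber. It is nonempty, since every point of Y has an antipode in every apartment.

The subsystem spanned by J has a dominant root θ, which lies in D. Let θ̂ ∈ X be an antipode of θ. Take an apartment Σ′ that contains θ̂ and agrees with Σ near θ. The convex cone X∩Σ′ contains −θ and a neighborhood of θ in D. It therefore contains the cone defined by those α ∈ J with ⟨α,θ⟩=0. These form a proper subset of J, a contradiction. ∎

Proposition 7 and Lemma 8 prove **Theorem 2**.

## 5. A set without a fixed point contains vertices

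In this section X has an unopposed point and Isom(C) has no fixed point. We use the charts of Proposition 6.

The walls of Γ divide E into *cells*. Write E=E₀⊕E₁⊕…⊕E_k, where E₀ is the fixed space of Γ and the other summands are irreducible. A *vertex* of X is a nonzero point whose type lies on an extreme ray of a chamber of some E_i with i ≥ 1. We consider types of vertices up to positive scaling.

For a finite family μ=(x₁,…,x_m) in X, put F_μ=Σ⟨x_i,·⟩. Call μ *balanced* if x₁ is generic and F_μ ≤ 0 on X. The inequality is the semistability condition of Kapovich, Leeb and Millson [KLM]. For balanced μ, put

$$Z(\mu)=\{z\in X:F_\mu(z)=0\}.$$

**Lemma 9.** *A balanced family exists.*

*Proof.* Suppose not. Let S be a finite set of generic points. By (1), the set

$$\{k\in\mathbb R^S:\ \text{there is }z\in X\text{ with }k_x\le\langle z,x\rangle\text{ for all }x\in S\}$$

is a convex cone. If it missed the open positive orthant, separation would give weights t_x ≥ 0, not all zero, with Σt_x⟨x,·⟩ ≤ 0. That would be a balanced family. So some unit vector z ∈ X has positive inner product with every point of S.

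Fix a generic point p. Choose r>0 and an orthonormal basis (e_j) so that the points p±re_j lie in its piece. Put c=r/(2√n). A chart based on this piece shows that, for a unit vector z,

$$\langle z,p\pm re_j\rangle\ge-c\text{ for all }j\text{ and both signs}\ \Longrightarrow\ \langle z,p\rangle\ge c.$$

For finitely many g ∈ Isom(C), approximate the points g(p±re_j) by generic points and apply the first paragraph. We find that the sets

$$\{z\in X:|z|\le1,\ \langle z,gp\rangle\ge c\},\qquad g\in\operatorname{Isom}(C),$$

have the finite intersection property. They are bounded, closed and convex in a complete CAT(0) space, so their intersection is nonempty (see [CL, §3.1]). The intersection is invariant and misses 0. Its circumcenter is a fixed point, a contradiction. ∎

The next lemma is the main step. It produces whole cells inside a set that was only assumed convex.

**Lemma 10.** *Let μ be balanced, and let κ₁ be a chart based on the piece containing x₁. Then κ₁ maps Z=Z(μ) isometrically onto a closed convex cone that is a union of cells.*

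*Proof.* By (1), Z is a closed convex cone and each ⟨x_i,·⟩ is additive on Z. For y, y′ ∈ Z, consider the function

$$x\mapsto\langle x,y+y'\rangle-\langle x,y\rangle-\langle x,y'\rangle.$$

It is linear and nonnegative on the piece containing x₁, and it vanishes at the interior point x₁. So it vanishes on the piece. Hence κ₁ is additive on Z. Since κ₁ preserves norms, it maps Z isometrically onto a closed convex cone.

Fix z ∈ Z and put ζ=κ₁z. Let L be the span of the open cell containing ζ. Equivalently, L is the fixed space of the stabilizer Γ_ζ. Let pr be the orthogonal projection onto L. Since cells are connected, it suffices to show that ζ+v ∈ κ₁(Z) for all small v ∈ L.

Call a chart *normalized* if κz=ζ. Any chart can be normalized by an element of Γ. At points of a sufficiently small closed ball U about z, the values of two normalized charts differ by an element of Γ_ζ. So f=pr∘κ is well defined on U. By (2), f is affine on segments in U.

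For a family ν=(y₁,…,y_M), let b(ν) be the barycenter in X of the uniform measure on My₁,…,My_M. It is the unique maximizer of F_ν(y)−|y|²/2. Barycenters satisfy Jensen's inequality and are 1-Lipschitz for the L¹-Wasserstein distance [S, §6]. In particular, b(ν) is 1-Lipschitz in each y_j.

Suppose b=b(ν) lies in the interior of U, and let λ_j be a normalized chart based at y_j. We claim that

$$f(b)=\sum_j\operatorname{pr}\lambda_j(y_j). \tag{4}$$

By the first variation formula, b is also the barycenter of the points (1−ε)b+εMy_j. For small ε these lie in U. By (2), the values of f at them are (1−ε)f(b)+εM·pr λ_j(y_j). Jensen's inequality for the coordinates of f and −f now gives (4).

The family (x₁,…,x_m,z) has barycenter z, because

$$F_\mu(y)+\langle z,y\rangle-\tfrac12|y|^2=F_\mu(y)-\tfrac12d(y,z)^2+\tfrac12|z|^2.$$

For small v ∈ L, move x₁ within its piece so that κ₁x₁ changes by v. Let z_v be the barycenter of the new family. Then d(z_v,z) ≤ |v|. Comparing (4) for the two families gives f(z_v)=ζ+v.

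Thus, for any normalized κ, the vector κz_v−ζ has length at most |v| and projects to v. Hence κz_v=ζ+v.

Using normalized charts based at the x_i, we see that F_μ(z_v) is affine in v. It is nonpositive and vanishes at v=0, so it vanishes identically. Therefore z_v ∈ Z. ∎

**Lemma 11.** *Let μ be balanced and 0 ≠ x ∈ X. There is s ≥ 0 such that μ′=(μ,sx) is balanced and Z(μ′) contains a point z with ⟨x,z⟩>0.*

*Proof.* Let y ↦ ȳ be the nearest point projection Y→X. For u ∈ X we have d(tu,ȳ) ≤ d(tu,y). Letting t→∞ gives ⟨u,y⟩ ≤ ⟨u,ȳ⟩. In particular, F_μ ≤ 0 on all of Y.

Fix a finite generating set of the model chamber in V, and let Y₀ ⊂ Y consist of the points with these ambient types. The functions F_μ and ⟨x,·⟩ are linear on chambers and take finitely many values on Y₀. Let s be the minimum of −F_μ(y)/⟨x,y⟩ over those y ∈ Y₀ with ⟨x,y⟩>0. Then F_{μ′} ≤ 0. Take z=ȳ for a minimizing y. ∎

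**Proposition 12.** *X contains an unopposed vertex. If Γ is irreducible on E and n ≥ 2, then X contains unopposed vertices of two different types.*

*Proof.* **Step 1: some Z(μ) contains an unopposed point.** Choose μ with dim Z(μ) maximal. Choose a relative interior point u of Z(μ) whose smallest ambient face has maximal dimension. Let D be the intersection of Z(μ) with this face. Then D contains a neighborhood of u in Z(μ).

Suppose u is opposed. Lemma 4(b) gives x ≠ 0 orthogonal to D. Lemma 11 gives μ′ such that Z(μ′) contains D and a point z with ⟨x,z⟩>0. By maximality, dim Z(μ′)=dim D. So in the flat cone Z(μ′) we have u−εz ∈ D for small ε>0. Now (1) gives

$$0=\langle x,u\rangle\ge\langle x,u-\varepsilon z\rangle+\varepsilon\langle x,z\rangle>0,$$

which is absurd. So u is unopposed.

**Step 2: passing to a vertex.** Suppose u and v lie in one closed cell τ of some Z(μ), and u has an antipode û ∈ X. Charts are continuous and preserve types, so every chart agrees on τ with γκ₁ for some γ ∈ Γ. A chart based at û therefore shows that ⟨û,v⟩=−⟨u,v⟩. If u and v are not proportional, this means that u, v and û lie in a flat half-plane in X. In all cases,

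$$(u+v)+\hat u=v.$$

By Lemma 4(a), if u+v is unopposed, then so is v.

By Lemma 10, the point found in Step 1 lies in a closed cell contained in Z(μ). It is a sum of vertices of that cell and an element of its linear part E₀, which is opposed. Removing opposed summands one at a time, we find an unopposed vertex v ∈ Z(μ).

**Step 3: a second type.** Let Γ be irreducible and n ≥ 2. By Lemma 5, some y ∈ X is obtuse to v. Choose t>0 so that x=y+tv is orthogonal to v. Then x ≠ 0, because v is unopposed.

Lemma 11 gives a cone Z(μ′) of dimension at least 2 that contains v. By Lemma 10 it contains a vertex u adjacent to v, and hence of a different type. If u is unopposed, we are done.

Otherwise, consider the half-plane through u, v and û from Step 2. A chart based at û maps it isometrically onto a union of cells. Adjacent vertices of an irreducible reflection group form an acute angle. So the next vertex after v, in the direction of û, is not û and has the form v+t′û with t′>0. It is unopposed by Lemma 4(a), and its type differs from that of v. ∎

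## 6. Proof of Theorem 1

In case (a), first give B its canonical thick structure [KL1, §3.7]. This replaces W by a reflection subgroup, which still satisfies (a) and has no factor H₄ [T].

We use induction on n=dim X. Closed convex subcones of smaller dimension satisfy the same hypothesis, (a) or (b). If z, ẑ ∈ X are nonzero antipodes, put

$$X'=\{x\in X:\langle x,z\rangle=\langle x,\hat z\rangle=0\}. \tag{5}$$

This is a closed convex cone of smaller dimension, and it has an unopposed point by Lemma 4(b). So the induction hypothesis applies to X′.

**Any fixed point gives an unopposed one.** Suppose z is fixed and has an antipode ẑ ∈ X. A small ball about z in X is a ball in ℝ×X′, so Isom(C) acts on X′. By induction, it fixes a point x that is unopposed in X′. Taking x small, we obtain a fixed point z+x.

Suppose z+x had an antipode in X. Take an apartment containing that antipode and a chamber through z and z+x. In it, X would contain (1−ε)z−εx for small ε>0. Then x would be opposed in X′. So z+x is unopposed.

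It remains to find a fixed point, so assume there is none. By [BL, Theorem 1.1] we have n ≥ 4. By Proposition 12 there is an unopposed vertex.

**Γ is irreducible.** Otherwise, the type of this vertex lies in an irreducible summand E₁ ≠ E. The points with type in E₁ form a closed convex cone of smaller dimension. By induction, the stabilizer of E₁ in Isom(C) fixes a point of this cone. The Isom(C)-orbit of that point consists of pairwise orthogonal vectors. Lemma 5 then gives a fixed point, a contradiction.

**The possible groups.** By Proposition 6(b) and irreducibility, E projects injectively and equivariantly into the space of some irreducible factor W_i of W. So n ≤ rank W_i, and |Γ| divides |W_i|. Comparing orders leaves the types

$$A_4,\ B_4,\ D_4,\ F_4,\ A_5,\ D_5,\ E_6.$$

For B₄, D₄ and F₄, let Φ be the F₄ root system. Otherwise let Φ be the root system of Γ. In each case N(Γ) permutes the rays of Φ. By Proposition 7,

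$$X\text{ contains no unopposed root.} \tag{6}$$

If Γ has type E₆, then dim C=5, so C contains a chamber. Also Γ=W, so our types are the ambient types. Lemma 8 contradicts (6).

If Γ has type D₄, every vertex is a multiple of an F₄ root. This also contradicts (6).

In the other cases, the type-preserving subgroup G has index at most 2 in Isom(C). It has no fixed point either. Indeed, if G fixed z and g ∉ G, then z+gz would be invariant under Isom(C), hence zero. The cone (5) for ẑ=gz would then be invariant, and induction would give a fixed point.

Inner products between points of given types take finitely many values. So Lemma 5 gives:

> (∗) For every nonzero x ∈ X there is x′ ∈ Gx with ⟨x,x′⟩ ≤ −|x|²/n.

By Lemma 4(a) and (6), a sum with an unopposed summand is never zero or a multiple of a root. All points chosen below are unopposed.

**Types A₄ and A₅.** Vertices of type k are represented by the vectors e_I=Σ_{i∈I}e_i with |I|=k, modulo (1,…,1). We have

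$$\langle e_I,e_J\rangle=|I\cap J|-\frac{|I||J|}{n+1}.$$

In A₄, adding an obtuse pair of equal type changes the type along the cycle 1→2→4→3→1. By (∗), types 1 and 4 both occur. The sum of two such vertices is a root or zero, a contradiction.

In A₅, an obtuse pair of type 3 sums to a root or zero. The other types change as 1→2→4 and 5→4→2. So there is a vertex y=x+x′ of type 4, with x and x′ of type 2. Take y′ of type 4 obtuse to y. By (1), y′ is obtuse to x or x′. An obtuse pair of types 2 and 4 sums to a root or zero, a contradiction.

**Type D₅.** The vertex types are e₁, e₁+e₂, e₁+e₂+e₃ and ½(1,1,1,1,±1). By Proposition 12, a type other than e₁+e₂+e₃ occurs.

The type e₁+e₂ is a root. An obtuse pair of type e₁ sums to zero. An obtuse pair of the same half-integral type sums to a vertex of type e₁. By (∗), each case is impossible.

**Types B₄ and F₄.** Let Λ=ℤ⁴∪(ℤ+½)⁴. Squared lengths in Λ are integers. The vectors of squared length 1 or 2 are the roots, and those of squared length 4 are doubles of roots. Those of squared length 3 form the W(F₄)-orbit of (1,1,1,0).

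In B₄, this is the only vertex type that is not a multiple of an F₄ root. In F₄, the two such types are exchanged by the diagram symmetry. So, in suitable coordinates, the following set is nonempty:

$$R=\{x\in X:\ x\text{ is unopposed},\ |x|^2=3,\ \text{the type of }x\text{ lies in }\Lambda\}.$$

For x, y ∈ R, the integer |x+y|²=6+2⟨x,y⟩ is not 0, 1, 2 or 4. Thus ⟨x,y⟩=−3/2 or ⟨x,y⟩ ≥ −1/2. By (∗), every element of R has a partner in R with inner product −3/2.

Choose such a pair x, x′ and put r=x+x′ ∈ R. Choose y ∈ R with ⟨r,y⟩=−3/2. Let κ be based at r+εy for all small ε ≥ 0. Applying (1) to r=x+x′ with z=r+εy gives

$$\langle\kappa y,\kappa x\rangle+\langle\kappa y,\kappa x'\rangle\le-\tfrac32.$$

After exchanging x and x′ if necessary,

$$-\tfrac32\le\langle x,y\rangle\le\langle\kappa x,\kappa y\rangle\le-\tfrac34. \tag{7}$$

Change coordinates by W(F₄) so that κr=(1,1,1,0). Since ⟨r,x⟩=3/2, either 2κx=(1,1,1,±3), or its first three coordinates are a permutation of (3,1,−1). In the first case r+x is a multiple of a root. So we may assume

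$$2\kappa x=(3,1,-1,1).$$

Similarly, 2κy=(−1,−1,−1,±3) would make r+2y a multiple of a root. Hence 2κy consists of a permutation of (−3,−1,1) followed by ±1. It follows that

$$4\langle\kappa x,\kappa y\rangle\in\{-11\pm1,\ -7\pm1,\ 1\pm1,\ 5\pm1\}.$$

By (7), ⟨κx,κy⟩=⟨x,y⟩=−3/2, so (2) applies to x and y. Two cases remain.

- If 2κy=(−3,1,−1,1), then κ(2x+y)=(3/2)(1,1,−1,1).
- If 2κy=(−1,−3,1,1), then κ(r+(x+2y))=(3/2)(1,−1,1,1).

Both vectors are multiples of roots, contradicting (6). This proves **Theorem 1**. ∎

## 7. Proof of Theorem 3

We perturb a ball of radius π/2, in a way that depends on the apartment.

### The building

Let k be a field; k=𝔽₂ gives a finite example. Let B be the join of a three-point set {w₀,w₁,w₂} with the flag complex of the projective plane over k. Let σ be the chamber consisting of w₀, the line at infinity and the vertical point at infinity.

Apartments containing σ correspond to triples (i,A,L). Here i ∈ {1,2} selects w_i, and A ∈ k² is a point on a nonvertical line L.

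Put ρ=ρ_σ. Let t, α, β be the simple roots of A₁×A₂, viewed as linear forms on V. Set

$$a=2\alpha,\qquad b=3\beta,\qquad c=3a+2b,\qquad \ell=t+a+b.$$

The walls are t=0, a=0, b=0 and c=0. The vector p dual to ℓ is interior to σ, since 2α+3β has values 1 and 4 on the two simple coroots of A₂. We regard functions on V as functions on Y by composing with ρ.

With α and β suitably named, a point u of the apartment (i,A,L) determines, through its smallest face:

- the index i, if t(u)<0;
- the vertical line through A, if a(u)<0, and A itself if also c(u)<0;
- the slope of L, if b(u)<0, and L itself if also c(u)<0.

### The set

The walls meet the plane ℓ=0 in eight distinct rays. The table lists them in cyclic order by their coordinates (t,b). It also defines seven linear forms and gives their values.

| (t,b) | (1,0) | (0,1) | (−1,3) | (−1,1) | (−1,0) | (0,−1) | (1,−3) | (1,−1) |
|---|---|---|---|---|---|---|---|---|
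| wall | b | t | c | a | b | t | c | a |
| f₁=t+61b | 1 | 61 | 182 | 60 | −1 | −61 | −182 | −60 |
| f₂=t+21b | 1 | 21 | 62 | 20 | −1 | −21 | −62 | −20 |
| f₃=20t+21b | 20 | 21 | 43 | 1 | −20 | −21 | −43 | −1 |
| g₁=−60t+b | −60 | 1 | 63 | 61 | 60 | −1 | −63 | −61 |
| g₂=−60t+20b | −60 | 20 | 120 | 80 | 60 | −20 | −120 | −80 |
| h₁=−59t−40b | −59 | −40 | −61 | 19 | 59 | 40 | 61 | −19 |
| h₂=0 | 0 | 0 | 0 | 0 | 0 | 0 | 0 | 0 |

For Σ=(i,A,L), let Q_Σ consist of the following forms:

- g_i;
- f₁ if A has first coordinate 0, f₃ if A=(1,1), and f₂ otherwise;
- h₁ if L is horizontal;
- h₂ if L is not the horizontal axis.

Each Q_Σ contains h₁ or h₂. If it contains f₃, then it contains h₂.

Let N_Σ be the maximum of the forms in Q_Σ. For small ε>0, define

$$X=\bigcup_{\Sigma\supset\sigma}\{u\in\Sigma:\ \ell(u)\ge\varepsilon N_\Sigma(u)\}.$$

### Compatibility of the apartments

On the plane ℓ=0, the set where a given form attains N_Σ is a convex sector. The table shows that, away from 0, the maximum is attained:

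- by g_i only where t<0;
- by f₁ only where a<0;
- by f₂ or f₃ only where a<0 and c<0;
- by h₁ or h₂ only where b<0;
- by h₂ only where b<0 and c<0, if h₁ also belongs to Q_Σ.

The last column uses the fact that f₃ is always accompanied by h₂. On each of the eight rays, the maximizing form is unique.

By compactness, there is a small η>0 such that the five statements hold throughout

$$U=\{u\in Y:|\ell(u)|<\eta|u|\}.$$

We may also assume that U meets no intersection of two walls, and that the maximizing form is unique at every point of U on a wall.

Consequently, a form attaining N_Σ at u ∈ U belongs to Q_{Σ′} for every apartment Σ′ containing σ and u. So the functions N_Σ fit together to a continuous function N on U. Put H=ℓ−εN. If ε is so small that ε|N_Σ(u)| ≤ η|u|/2 everywhere, then

$$X=\{u:\ell(u)\ge\eta|u|\}\ \cup\ \{u\in U:H(u)\ge0\}.$$

In particular, X is closed. It meets each apartment containing σ in a 3-dimensional convex cone. It contains p but no antipode of p.

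### Convexity

First we show that, for small ε, the function H is concave along segments in U. This is a local statement. Locally, such a segment lies in one chamber or in two chambers sharing a panel.

If these chambers lie in an apartment with σ, concavity follows from the convexity of N_Σ. Otherwise, ρ folds both chambers onto the side of the wall away from σ. Since p is interior to σ, the function ℓ then decreases at a definite rate in the normal direction into each chamber. For small ε, the same holds for H. As H is linear on each side near the crossing point, it is concave across the panel. There are only finitely many forms and walls, so one ε works everywhere.

Let Ω={u : ℓ(u)>−η|u|}, an open neighborhood of X∖{0}. A segment in Ω with endpoints in X lies in X. Otherwise it would have a subsegment in U on which H vanishes at both ends and is negative inside, contrary to concavity.

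Now let x, y ∈ X be nonzero, and put y_s=(1−s)p+sy ∈ X∖{0} for 0 ≤ s ≤ 1. Suppose that no segment [x,y_s] passes through 0. The set of s with [x,y_s] ⊂ X contains 0 and is closed. It is open by the preceding paragraph. Hence [x,y] ⊂ X.

For fixed y, the excluded points x have ρ(x) in a finite union of planes. The remaining points are dense in X. Since X is closed, it is convex.

### The radius

Use coordinates (t,b,a) on V, and consider the following vectors and apartments.

| Vector u_j | Apartment Σ_j | N_j=N_{Σ_j}(u_j) |
|---|---|---|
| (35,−21,−14) | i=1, A=(0,0), L the horizontal axis | −1225 |
| (−17,−51,68) | i=2, L not horizontal | 0 |
| (−18,72,−54) | i=1, A=(1,1) | 1152 |

Let e=(0,0,1). All seven forms vanish at e, and ℓ(e)=1. So e is an interior point of ρ(X), and u_j+εN_je ∈ ρ(X) for each j. But

$$\sum_{j=1}^3(u_j+\varepsilon N_je)=-73\,\varepsilon e.$$

Therefore no nonzero linear form is nonnegative on ρ(X). For every nonzero z ∈ Y, there is thus x ∈ X with

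$$\langle z,x\rangle\le\langle\rho z,\rho x\rangle<0.$$

Let C be the set of unit vectors of X. It is closed, convex and 2-dimensional, and it lies in no closed π/2-ball of B. It is not a subbuilding, because p is unopposed. This proves **Theorem 3**. ∎

The link of a face embeds as a convex subset of a spherical building. The split buildings of types F₄ and E₆ over k have links of type A₁×A₂ containing the building above. Hence (R) fails in those buildings too.
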